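\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\makeatletter \@addtoreset{equation}{section} \makeatother
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Uniqueness and holography of 3D asymptotically flat black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stationary black holes of nonzero mass in the flat-space limit of new massive gravity. Under the standard BMS$_3$-invariant fall-off conditions, we prove that each of them is a rotating black flower, labeled by its mass, its angular momentum and one function on the circle. We assume no axial symmetry, staticity, conformal flatness, analyticity or sign of the curvature. The existence of a connected, nondegenerate and nonrotating horizon is part of the conclusion. The classification extends to weaker fall-off whenever the twist of the Killing vector decays with a power larger than $(\sqrt3-1)/2$, and this exponent is optimal for rigidity near infinity. It follows that the Cardy-like formula of Fareghbal and Hosseini, so far checked on explicit families, gives the Wald entropy of all these black holes in their rest frame. In a general BMS$_3$ frame it becomes a sharp upper bound.
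\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Sending the AdS radius to infinity turns an asymptotically AdS geometry into an asymptotically flat one. On the boundary, this limit is expected to produce a contracted conformal field theory (CCFT) with BMS symmetry \cite{Bagchi}. A central test of this correspondence in three dimensions is a Cardy-like formula for the entropy of cosmological horizons \cite{FSC}.

Three-dimensional Einstein gravity has no asymptotically flat black holes \cite{Ida}. They do exist \cite{OTT} in the purely quadratic theory \cite{Deser} that arises as the flat-space limit of new massive gravity (NMG) \cite{BHT}. Fareghbal and Hosseini \cite{FH} proposed that this theory is dual to a CCFT with vanishing central charges. By contracting the Cardy formula they obtained
\be\label{cardy}
S_{\rm CCFT}=2\pi\sqrt{\Delta_M}\,,
\ee
where $\Delta_M$ is the eigenvalue of the supertranslation zero mode. They matched this with the Wald entropy \cite{Wald} of a three-parameter family of axisymmetric black holes.

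Barnich, Troessaert, Tempo and Troncoso \cite{BTTT} then gave fall-off conditions for the theory and derived its centerless BMS$_3$ charge algebra. They also found static ``black flowers'' without axial symmetry, which obey the same entropy formula. Alka\c{c}, Kilicarslan and Tekin \cite{AKT} determined the algebraic types of the conformally flat solutions, and left the search for solutions with nonzero Bach tensor as an open problem.

These checks of \eqref{cardy} all start from an ansatz, whereas a holographic entropy formula should apply to every equilibrium state. The distinction matters in fourth-order gravity, which in four dimensions has a second branch of static black holes \cite{LPPS}. The published uniqueness results for NMG known to us are partial. For instance, \cite{AHJ} treats static axisymmetric Kerr--Schild metrics.

Here we prove uniqueness without an ansatz or spatial symmetry. As in general relativity \cite{Israel}, we first establish staticity and then solve the static problem, but the mechanisms are different. The twist of the Killing vector obeys a linear elliptic equation, to which we apply unique continuation from infinity. Once the twist vanishes, the obstruction to conformal flatness obeys ordinary differential equations along a distinguished vector field.

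Section \ref{bulk} states and proves the classification and shows that its decay condition is optimal. Section \ref{boundary} derives the consequences for the CCFT.

\section{Bulk Solutions}\label{bulk}

\subsection{The flat-space limit of NMG and its black holes}

In the normalization of \cite{FH}, the action is
\be
I=\frac{\kappa}{8\pi}\int d^3x\sqrt{-g}\,K\,,\qquad K=R_{\mu\nu}R^{\mu\nu}-\frac38R^2 .
\ee
Let $P_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$ be the Schouten tensor and $C_{\mu\nu}=\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha P_{\beta\nu}$ the Cotton tensor. The field equations can be written as \cite{Tekin,AKT}
\be\label{eom}
E_{\mu\nu}\equiv\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha C_{\beta\nu}+\tfrac12\,\varepsilon_\mu{}^{\alpha\beta}\varepsilon_\nu{}^{\rho\sigma}P_{\alpha\rho}P_{\beta\sigma}=0\,.
\ee
Their trace is equivalent to $K=\tr P^2-(\tr P)^2=0$.

By a \emph{rotating black flower} we mean the metric
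\be\label{flower}
ds^2=-b\rho\Big(dt-\frac a2\,d\theta\Big)^2+\frac{d\rho^2}{b\rho}+\big(\rho+r_h(\theta)\big)^2d\theta^2 ,
\ee
where $b>0$ and $a$ are constants, $\theta\sim\theta+2\pi$, and $r_h$ is a smooth periodic function. Locally this is the static flower of \cite{BTTT}, so it solves \eqref{eom}. The black hole of \cite{FH} is the case of constant $r_h$, with $\rho$ equal to their ${\cal F}/b$. The metric is conformally flat, with
\be\label{curv}
P=-\frac b2(\rho+r_h)\,d\theta^2,\qquad R=-\frac{2b}{\rho+r_h}\,.
\ee
If $r_h>0$, there is a horizon at $\rho=0$ generated by $\partial_t$, with surface gravity $k\equiv b/2$. Since $\partial K/\partial R_{\mu\nu}=2P^{\mu\nu}-g^{\mu\nu}\tr P$, Wald's formula involves only the component of $P$ along the unit tangent $e$ of the bifurcation circle:
\be\label{wald}
S=-\frac\kappa2\oint P(e,e)\,dl=\frac{\pi\kappa b}{2}\,.
\ee

The fall-off conditions of \cite{BTTT} are
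\begin{align}\label{bttt}
g_{uu}&=h_{uu}r+O(1), & g_{u\phi}&=h_{u\phi}r+O(1), & g_{\phi\phi}&=r^2+h_{\phi\phi}r+O(1),\nonumber\\
g_{ur}&=-1+O(r^{-1}), & g_{r\phi}&=O(r^{-1}), & g_{rr}&=O(r^{-3}),
\end{align}
with $\phi\sim\phi+2\pi$ and the $h$'s independent of $r$. The mass is ${\cal M}=\frac{\kappa}{32\pi}\oint h_{uu}^2\,d\phi$. Throughout, metrics are smooth, and error terms keep their order under repeated application of $r\partial_r$ and $\partial_\phi$. The flowers satisfy \eqref{bttt}, as one sees by setting
\[
\rho=r,\qquad \theta=\phi+\frac{a}{2r},\qquad t=u+\frac{\ln r}{b}+\frac{a^2}{8r}.
\]

We call a solution \emph{stationary} if, in some asymptotic chart, $\xi=\partial_u$ is a Killing vector that is timelike at large $r$. Where $\xi$ is timelike we write
\be\label{KK}
ds^2=-N^2(du+A)^2+\gamma\,,\qquad \sigma=\pm\tfrac12N^3*_\gamma dA\,,\qquad y=\sigma/N .
\ee
Here $\gamma$ is the metric on the orbit space and $\sigma$ is the twist. Its sign is fixed in \eqref{scalars} below. We shall also allow the weaker fall-off
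\be\label{weak}
N^2=br\,\big(1+O(r^{-\delta})\big),\qquad \gamma=\frac{dr^2}{br}+r^2d\phi^2+O(r^{-\delta}),\qquad y=O(r^{-\delta}),
\ee
with constants $b>0$ and $0<\delta\le\frac12$. Tensor errors refer to orthonormal components.

Let ${\cal U}$ be the connected component of the region where $\xi$ is timelike that contains infinity. We say that the \emph{exterior is regular} if ${\cal U}=\mathbb R\times\Sigma$, with $\xi$ generating the first factor, and some compact subset of spacetime meets every orbit in ${\cal U}$ outside the asymptotic region. This excludes naked singularities and additional ends. It places no restriction on the boundary of ${\cal U}$, which a priori could be an ergosurface, a degenerate horizon, disconnected or empty.

Our result is the following.
\begin{itemize}
\item[(a)] Suppose that a stationary solution satisfies \eqref{weak} and
\be\label{decay}
\sigma=O(r^{-\lambda})\quad\text{for some}\quad\lambda>\lambda_*\equiv\frac{\sqrt3-1}{2}\,.
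\ee
Then it is exactly of the form \eqref{flower} near infinity, with $\xi=\partial_t$. Every stationary solution with the fall-off \eqref{bttt} and ${\cal M}\neq0$ satisfies these hypotheses, with $\lambda=1$.
\item[(b)] If the exterior is also regular, then ${\cal U}$ is the whole region $\rho>0$ of \eqref{flower}, and $r_h>0$. It is bounded by a nondegenerate Killing horizon of $\xi$.
\item[(c)] Statement (a) fails for $\lambda=\lambda_*$. Near infinity there are solutions with this decay which obey \eqref{weak} and are not conformally flat.
\end{itemize}

\subsection{Stationary field equations}

We regard $P$, $C$ and $E$ as self-adjoint maps on vectors, and define $(X\times Y)_\mu=\varepsilon_{\mu\nu\rho}X^\nu Y^\rho$. In Lorentzian signature,
\[
X\times(Y\times Z)=(X\cdot Y)Z-(X\cdot Z)Y,\qquad R(X,Y)Z=(PX\times Y+X\times PY)\times Z.
\]
The definitions of $C$ and $E$ read
\begin{align}\label{codazzi}
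(\nabla_XP)Y-(\nabla_YP)X&=CX\times Y+X\times CY,\nonumber\\
(\nabla_XC)Y-(\nabla_YC)X&=-PX\times PY-E(X\times Y).
\end{align}
As in \cite{Gurses}, we trade $\nabla\xi$ for a vector $\omega$. We also set $\alpha=P\xi$ and $\beta=C\xi$. Then
\begin{align}\label{chain}
\nabla_X\xi&=\omega\times X,\nonumber\\
\nabla_X\omega&=PX\times\xi+X\times\alpha,\nonumber\\
\nabla_X\alpha&=\omega\times PX+CX\times\xi+X\times\beta,\nonumber\\
\nabla_X\beta&=\omega\times CX+\alpha\times PX-E(X\times\xi).
\end{align}
The second line is the Killing identity $\nabla^2_{X,Y}\xi=R(X,\xi)Y$. The last two follow from \eqref{codazzi}, because ${\cal L}_\xi B=0$ implies
\[
\nabla_X(B\xi)=\omega\times BX+(\nabla_XB)\xi-(\nabla_\xi B)X .
\]
The field equations enter \eqref{chain} only through its last term, which we now set to zero.

Consider the scalars
\be\label{scalars}
\sigma=\xi\cdot\omega,\qquad v=-\xi\cdot\alpha,\qquad \psi=\tfrac12\,\omega\cdot\omega+v,\qquad \nu=\omega\cdot\alpha-\xi\cdot\beta .
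\ee
When we differentiate them with \eqref{chain}, most triple products cancel in pairs and we find
\be\label{grads}
N\nabla N=\omega\times\xi,\qquad\nabla\sigma=\alpha\times\xi,\qquad\nabla\psi=\xi\times\beta,\qquad\nabla\nu=0 .
\ee
In particular, $\nu$ is constant. The scalar products of these gradients with $N\nabla N$ give
\begin{align}\label{products}
\omega\cdot\omega&=|\nabla N|^2-y^2,\nonumber\\
N^2\,\omega\cdot\alpha&=N\nabla N\cdot\nabla\sigma+v\sigma,\nonumber\\
N^2\,\omega\cdot\beta&=-N\nabla N\cdot\nabla\psi-\sigma\,\xi\cdot\beta .
\end{align}
A second differentiation yields
\begin{align}
\nabla\nabla\sigma&=-\sigma P-N^2C-\xi\otimes\beta-\beta\otimes\xi+(2\,\omega\cdot\alpha-\nu)\,g,\label{hsigma}\\
\nabla\nabla\psi&=-(\omega\cdot\beta)\,g+\sigma C-vP-\alpha\otimes\alpha .\label{hpsi}
\end{align}

Let $D$, $\Delta$ and ${\cal K}$ be the connection, Laplacian and Gauss curvature of $\gamma$. On invariant functions, $\Box=\Delta+N^{-1}DN\cdot D$. The trace of \eqref{hsigma} is $\Box\sigma=-\sigma\tr P+4\,\omega\cdot\alpha-\nu$. Using \eqref{products}, it becomes the \emph{twist equation}
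\be\label{twist}
N^2\Delta\sigma-3N\,DN\cdot D\sigma=(4v-N^2\tr P)\,\sigma-\nu N^2 .
\ee

Finally, put $H=DDN$ and let $P_\perp$ be the part of $P$ orthogonal to $\xi$. The standard reduction formulas for \eqref{KK} are
\be\label{reduction}
NH=-N^2P_\perp-(v+y^2)\gamma,\qquad N^2\tr P_\perp=N^2{\cal K}+3y^2 .
\ee
They imply
\be\label{vformula}
2v=-N\Delta N-N^2{\cal K}-5y^2,\qquad N^2\tr P=v+N^2{\cal K}+3y^2 .
\ee

\subsection{Uniqueness of the black holes}

\subsubsection{Behavior at infinity}

Assume \eqref{weak}. To leading order, $N$ times the orthonormal frame consists of $br\partial_r$ and $\sqrt{b/r}\,\partial_\phi$. Hence the operator $ND$ preserves the order of the errors, and evaluating the leading metric gives
\begin{align}\label{asym}
|DN|^2&=k^2+O(r^{-\delta}),\qquad N^2{\cal K}=-2k^2+O(r^{-\delta}),\nonumber\\
NH&=2\,(k^2\gamma-dN\otimes dN)+O(r^{-\delta}).
\end{align}
From \eqref{products} and \eqref{vformula} we then obtain
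\be\label{asym2}
v=O(r^{-\delta}),\qquad N|D\psi|=O(r^{-\delta}),\qquad N^2\tr P=-2k^2+O(r^{-\delta}).
\ee
Every term of \eqref{twist} other than $\nu N^2$ is $o(N)$. Therefore $\nu=0$.

We next check that \eqref{bttt} implies the hypotheses of (a). Write $h_{uu}=-b(\phi)$. Then $b\ge0$ since $\xi$ is timelike, and $b\not\equiv0$ since ${\cal M}\ne0$. On an interval where $b>0$,
\begin{gather}
N^2=br+O(1),\qquad A_r=\frac1{br}+O(r^{-2}),\qquad A_\phi=-\frac{h_{u\phi}}{b}+O(r^{-1}),\nonumber\\
\gamma_{rr}=\frac1{br}+O(r^{-2}),\qquad\gamma_{r\phi}=O(1),\qquad\gamma_{\phi\phi}=r^2+O(r).\label{KKbttt}
\end{gather}
Inserting this in \eqref{KK} gives $\sigma=\pm\frac12b'+O(r^{-1})$. Each angular derivative in $ND$ carries a factor $r^{-1/2}$, so \eqref{asym} and \eqref{asym2} still hold, with $\delta=\frac12$ and $k=b(\phi)/2$. The twist equation reduces to
\[
\pm k^2b'-\nu N^2=O(r^{-1/2}).
\]
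Thus $\nu=0$ and $b'=0$ wherever $b>0$, in agreement with the asymptotic equations of \cite{BTTT}. By continuity $b$ is a positive constant on the whole circle, and $\sigma=O(r^{-1})$.

\subsubsection{Vanishing of the twist}

Set $x=\ln N$ and use the metric $\bar\gamma=k^2\gamma/N^2$. Let $n=\bar\nabla x$, and write $\dot w=n(w)$ for any function $w$. Equations \eqref{twist}, \eqref{asym} and \eqref{asym2} become
\be\label{optical}
|n|^2=1+o(1),\qquad\bar\nabla\bar\nabla x=\bar\gamma-dx\otimes dx+o(1),\qquad\bar\Delta\sigma-3\dot\sigma=\big(2+o(1)\big)\sigma .
\ee
For large $x$ the level sets are circles of length $O(e^x)$. The limiting radial equation has the solutions $e^{(1\pm\sqrt3)x}$, and \eqref{decay} says that $\sigma$ decays faster than both.

To conclude that $\sigma=0$ we adapt Kato's weighted energy method \cite{Kato}. A related theorem for asymptotically hyperbolic spaces is due to Mazzeo \cite{Mazzeo}.

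Fix $\tau_0$ and $m\in(0,1)$ such that
\be\label{choice}
\sqrt3-1<\tau_0<2\lambda,\qquad 1-m<2(2\lambda-\tau_0).
\ee
For $\tau\ge\tau_0$, the function $w=e^{\tau x}\sigma$ satisfies
\be
\bar\Delta w=(2\tau+3)\dot w-Qw+o(1)\,\tau w,\qquad Q=(\tau^2+3\tau)|n|^2-\tau-2 .
\ee
Here and below, $o(1)$ is uniform in $\tau$ as $x\to\infty$. Define
\be
J=e^{-mx}\Big[2\dot w\,\bar\nabla w-\big(|\bar\nabla w|^2-Qw^2\big)n\Big],\qquad
e_\tau=e^{-mx}\big(|\bar\nabla w|^2+\tau^2w^2\big).
\ee
By \eqref{optical}, both $Q$ and $\operatorname{div}(Qn)$ equal $\tau^2+2\tau-2+o(1)\tau^2$. In the divergence of $J$ the terms $Qw\dot w$ cancel exactly, and so do the terms $\bar\nabla\bar\nabla w(n,\bar\nabla w)$. What remains is
\begin{align}
e^{mx}\operatorname{div}J={}&(4\tau+4-2m)\,\dot w^2+(1+m)|\bar\nabla w|^2\nonumber\\
&+(1-m)(\tau^2+2\tau-2)\,w^2+o(1)\big(|\bar\nabla w|^2+\tau^2w^2\big).
\end{align}
The ratio $(\tau^2+2\tau-2)/\tau^2$ has a positive lower bound for $\tau\ge\tau_0$. Hence there are constants $x_0$ and $c_1,c_2>0$, \emph{independent of} $\tau$, such that
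\be\label{coercive}
\operatorname{div}J\ge c_1e_\tau,\qquad|J|\le c_2e_\tau\qquad(x\ge x_0).
\ee

Let $\Phi_\tau(x)$ be the outward flux of $J$ through the level circle $x$, and let ${\cal I}_\tau(x)$ be the integral of $e_\tau$ outside that circle. By \eqref{decay} and \eqref{choice}, ${\cal I}_{\tau_0}$ is finite. Whenever ${\cal I}_\tau$ is finite, $\Phi_\tau$ tends to zero along a sequence of circles going to infinity. The divergence theorem and the coarea formula then give
\be\label{flux}
c_1{\cal I}_\tau(x)\le-\Phi_\tau(x)\le-c_3\frac{d{\cal I}_\tau}{dx}\,,
\ee
with $c_3$ independent of $\tau$. So ${\cal I}_\tau=O(e^{-\eta x})$ with $\eta=c_1/c_3$, and therefore ${\cal I}_{\tau+\eta/4}$ is finite too.

By induction, \eqref{flux} holds for every $\tau\ge\tau_0$. In particular $\Phi_\tau(x)\le0$. On the other hand, at fixed $x\ge x_0$ and large $\tau$,
\be
e^{(m-2\tau)x}\,\Phi_\tau(x)=2\tau^2\oint|n|^3\sigma^2\,d\bar l+O(\tau).
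\ee
These two statements are compatible only if $\sigma=0$ for $x\ge x_0$.

With $\nu=0$, \eqref{twist} is a homogeneous linear elliptic equation of second order with smooth coefficients. A solution of such an equation that vanishes on an open set vanishes on the whole connected domain \cite{Aronszajn}. Thus $\sigma=0$ throughout ${\cal U}$.

\subsubsection{The static problem}

Now $\alpha$ is parallel to $\xi$ by \eqref{grads}, and $\psi=\frac12|DN|^2+v$. The trace equation $K=0$ reads $\det P_\perp+vN^{-2}\tr P_\perp=0$. With \eqref{products} and \eqref{reduction}, this equation and \eqref{hpsi} become
\be\label{static}
\det H=\frac{v^2}{N^2},\qquad DD\psi=\Big(\frac{DN\cdot D\psi}{N}+\frac{v^2}{N^2}\Big)\gamma+\frac vN\,H .
\ee
Introduce the vector field
\be
Z=(\tr H)\,DN-H\,DN .
\ee
The Cayley--Hamilton theorem gives $HZ=(\det H)\,DN$. Since $Dv=D\psi-H\,DN$, we obtain
\begin{align}\label{transport}
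Z(v)&=Z\cdot D\psi-\frac{v^2}{N^2}|DN|^2,\nonumber\\
D_ZD\psi&=\Big(\frac{DN\cdot D\psi}{N}+\frac{v^2}{N^2}\Big)Z+\frac{v^3}{N^3}\,DN .
\end{align}
Along each integral curve of $Z$, this is a system of ordinary differential equations for $(v,D\psi)$ which admits the zero solution.

Near infinity, \eqref{asym} gives $Z=2k^2N^{-1}\big(DN+O(r^{-\delta})\big)$. The integral curves therefore run to infinity and can be parametrized by $x$. In this parameter, \eqref{transport} reads
\begin{align}
\frac{dv}{dx}&=O\big(e^x|D\psi|+v^2\big),\nonumber\\
\frac{D}{dx}D\psi&=\frac{DN\cdot D\psi}{k^2}\,DN+O\big(e^{-2\delta x}|D\psi|+e^{-x}v^2\big).
\end{align}
The leading term of the second equation cannot decrease $|D\psi|$.

On a given curve, let $\mu(x)$ be the supremum of $|v|+N|D\psi|$ beyond the point $x$. By \eqref{asym2}, $\mu=O(e^{-2\delta x})$. Integrating the second equation inward from infinity gives
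\be
|D\psi|(x)\lesssim\int_x^\infty e^{-(1+2\delta)x'}\mu(x')\,dx'\lesssim e^{-(1+2\delta)x}\mu(x).
\ee
Inserting this in the first equation gives $|v|(x)\lesssim e^{-2\delta x}\mu(x)$. Hence $\mu\lesssim e^{-2\delta x}\mu$, with a constant that is the same for all curves. So $\mu=0$ for large $x$, and
\be\label{zero}
v=0,\qquad D\psi=0,\qquad|DN|=k
\ee
near infinity.

These relations determine the metric. Following the gradient lines of $N$, we can write $\gamma=dN^2/k^2+f(N,\theta)^2d\theta^2$. By \eqref{vformula}, $v=0$ means $N\partial_N^2f=\partial_Nf$, so
\[
f=f_0(\theta)+f_2(\theta)N^2 .
\]
We have $f_2>0$ because $\Delta N>0$ at large $N$. We may thus reparametrize $\theta$ so that $f_2=1/b$. The level circles have length $2\pi r(1+o(1))$, which fixes the period of $\theta$ to be $2\pi$.

Since $A$ is closed, $du+A=dt-\frac a2d\theta$ for a single-valued function $t$, with
\be\label{adef}
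\pi a=-\oint A .
\ee
Setting $\rho=N^2/b$ and $r_h=f_0$, we arrive at \eqref{flower}. This proves (a).

\subsubsection{Continuation to the horizon}

Suppose that the exterior is regular. The compact set in the definition has two consequences. The invariant scalar $R$ is bounded on ${\cal U}$, and each set $\{N_1\le N\le N_2\}\subset\Sigma$ with $N_1>0$ is compact.

Run the flow of $DN/|DN|^2$ inward from a large level circle. Let $N_*$ be the infimum of the positive levels that it reaches with \eqref{zero} holding on the cylinder swept out. On this cylinder the metric is \eqref{flower}, by the computation just given.

Assume that $N_*>0$. The flow lines stay in a compact set on which $|DN|=k$, so the flow continues to the level $N_*$ and slightly beyond. Being a flow, it embeds the longer cylinder, and so $\rho+r_h>0$ at $N_*$. On that circle,
\be
H\,DN=0,\qquad Z=\frac{kN}{\rho+r_h}\,DN\neq0 .
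\ee
Thus $Z$ crosses the circle transversally, and its integral curves fill a neighborhood of it. Uniqueness of solutions of \eqref{transport} extends \eqref{zero} to this neighborhood. This contradicts the definition of $N_*$, so $N_*=0$.

The resulting cylinder is open in $\Sigma$. It is also closed, because its part between any two positive levels is compact. It is therefore all of $\Sigma$. Boundedness of the curvature \eqref{curv} forces $r_h>0$.

Since $N$ takes arbitrarily small values, regularity implies that ${\cal U}$ has a nonempty boundary. There, by continuity, $N=\sigma=0$ and $\omega\cdot\omega=k^2$. At boundary points with $\xi\neq0$ this gives $\nabla N^2=2\,\omega\times\xi=\pm2k\,\xi$. So the boundary is a Killing horizon of $\xi$ with surface gravity $k$, and any zeros of $\xi$ on it are bifurcation points. This proves (b).

\subsection{Slowly decaying twist}

To prove (c), consider metrics whose coefficients depend on one coordinate $\ell$,
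\be
ds^2=N^2\big[-(du+A_\phi\,d\phi)^2+d\ell^2+f^2d\phi^2\big].
\ee
Let $e_0,e_1,e_2$ be the associated orthonormal frame, and put $p=N'/N$, $q=f'/f$, $z=\sigma'/N$ and $\Pi_i=N^2P_{ii}$. Equations \eqref{products}--\eqref{vformula} give the following relations, which do not use the field equations:
\begin{gather}
v=\psi-\tfrac12(p^2-y^2),\qquad\Pi_1=-p'-v-y^2,\qquad\Pi_2=-p(p+q)-v-y^2,\nonumber\\
q'=2\psi+6y^2-q^2,\qquad y'=z-py .\label{kin}
\end{gather}
Also $N^4P_{02}^2=z^2$, by \eqref{grads}. We impose
\begin{align}\label{ode}
(\Pi_2+v)\,\Pi_1&=-v\Pi_2-z^2,\nonumber\\
z'&=(2p-q)z+(3v-\Pi_1-\Pi_2)y,\nonumber\\
q\psi'&=-v\Pi_2+(2p-q)yz+(3v-\Pi_2)y^2-z^2 .
\end{align}

These three equations imply \eqref{eom} wherever $q\ne0$. The first is $\tr E=0$. The second is \eqref{twist} with $\nu=0$. Off shell, \eqref{twist} is an identity and $X(\nu)=\xi\cdot E(X\times\xi)$, so $\nu=0$ gives $E_{02}=0$. The third is the $22$ component of \eqref{hpsi}, with $C_{22}$ eliminated through \eqref{hsigma}. Off shell that component acquires the term $-N^2E_{11}$, so $E_{11}=0$.

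The components $E_{01}$ and $E_{12}$ vanish by the symmetry $(u,\phi)\to(-u,-\phi)$. Finally, the radial Bianchi identity gives $pE^0{}_0+(p+q)E^2{}_2=0$. Together with $\tr E=0$, it sets the last two components to zero.

Equations \eqref{kin} and \eqref{ode} form a smooth autonomous system for $(p,q,\psi,y,z)$ near the equilibrium $(k,k,\frac12k^2,0,0)$. Its linearization contains the decoupled block
\be
y'=-ky+z,\qquad z'=2k^2y+kz,
\ee
with eigenvalues $\pm\sqrt3\,k$. By stable manifold theory \cite{Hartman}, there is a trajectory whose deviation from the equilibrium is $e^{-\sqrt3k\ell}$ times the corresponding eigenvector, up to $o(e^{-\sqrt3k\ell})$.

Integrate for $N$, $f$ and $A_\phi$, define $r=N^2/b$, and normalize $f$ so that $Nf/r\to1$. The resulting solution satisfies \eqref{weak}, and its twist is asymptotic to a nonzero multiple of $r^{-\lambda_*}$. Moreover $z/y\to(1-\sqrt3)k$, so
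\[
C(\xi,\xi)=\omega\cdot\alpha=(pz+vy)/N\neq0
\]
at large $r$. This proves (c).

A slowly decaying twist cannot be carried by a black hole close to a flower. Indeed, by \eqref{vformula} the twist equation is equivalent to
\be
N^2\Delta y-N\,DN\cdot Dy=\big(3|DN|^2+5v+2y^2\big)\,y .
\ee
Suppose that \eqref{weak} holds and that a regular exterior is bounded by a nondegenerate Killing horizon of $\xi$. Then $\sigma=O(N^2)$ at the horizon, so $y$ tends to zero both there and at infinity. If $3|DN|^2+5v\ge0$, then $y$ has no positive maximum and no negative minimum. Hence $y=0$, and (a) and (b) apply without the assumption \eqref{decay}. For the flowers, $3|DN|^2+5v=3k^2>0$.

\section{Dual Boundary Theory}\label{boundary}

\subsection{Symmetries and conserved charges}

We return to the fall-off \eqref{bttt}. It is preserved by supertranslations ${\cal T}(\phi)$ and superrotations ${\cal Y}(\phi)$. Their charges, computed in \cite{BTTT}, are
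\be\label{charges}
Q[{\cal T},{\cal Y}]=\frac{\kappa}{32\pi}\oint d\phi\,\Big[({\cal T}+u{\cal Y}')h_{uu}^2+2{\cal Y}h_{u\phi}h_{uu}+4{\cal Y}'h_{uu}+4{\cal Y}\,\partial_uh_{u\phi}\Big].
\ee
They realize the BMS$_3$ algebra with the vanishing central charges proposed in \cite{FH}.

For a stationary solution of nonzero mass, we have shown that $h_{uu}=-b$ is constant in the frame where $\xi=\partial_u$. We call this the rest frame. Equations \eqref{KKbttt} and \eqref{adef} give $\oint h_{u\phi}\,d\phi=\pi ab$, and so
\be\label{MJ}
{\cal M}=\frac{\kappa b^2}{16}\,,\qquad{\cal J}=-\frac{\kappa ab^2}{16}\,.
\ee
A supertranslation shifts $h_{u\phi}$ by $-b{\cal T}'$ \cite{BTTT}, so it can be used to make $h_{u\phi}$ constant. The energy and angular momentum densities are then $\kappa b^2/32\pi$ and $-\kappa ab^2/32\pi$. These are the densities given by the stress tensor of \cite{FH}.

Thus every stationary black hole of nonzero mass is, up to a BMS$_3$ transformation, indistinguishable by its charges from a member of the family studied there. The function $r_h(\theta)$ is the only hair. By (b), the temperature is $T=b/4\pi$ and the angular velocity of the horizon is zero. The first law $d{\cal M}=T\,dS$ therefore holds for all variations among stationary black holes.

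\subsection{Cardy-like formula}

In the conventions of \cite{FH}, $\Delta_M=\kappa{\cal M}$. Combining (b) with \eqref{wald} and \eqref{MJ}, we find
\be\label{main}
S=\frac{\pi\kappa b}{2}=2\pi\sqrt{\Delta_M}=S_{\rm CCFT}
\ee
for \emph{every} stationary solution of nonzero mass with a regular exterior.

This equality refers to the rest frame. When $\partial_uh_{uu}=0$, a general BMS$_3$ transformation acts by $\delta h_{uu}=({\cal Y}h_{uu})'$ \cite{BTTT}. Hence $\oint|h_{uu}|\,d\phi=2\pi b$ in all frames. In terms of the supermomentum density ${\cal P}=\kappa h_{uu}^2/32\pi$, the entropy is
\be\label{general}
S=\sqrt{2\pi\kappa}\oint d\phi\,\sqrt{{\cal P}(\phi)}\;\le\;2\pi\sqrt{\Delta_M}\,,\qquad\Delta_M=\kappa\oint d\phi\,{\cal P}.
\ee
The integral of $\sqrt{\cal P}$ is the familiar invariant of a positive quadratic differential at zero central charge \cite{Witten}. The bound is the Cauchy--Schwarz inequality, and it is saturated exactly when ${\cal P}$ is constant.

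The Cardy-like formula is therefore the largest entropy, at given $\Delta_M>0$ and ${\cal J}$, among all stationary black holes and their BMS$_3$ images. The maximum is attained for every ${\cal J}$, since $a$ is unrestricted.

The formula also survives at ${\cal M}=0$, provided that $\xi$ has a bifurcation circle homologous to the circle at infinity. By \eqref{codazzi} and \eqref{chain}, the one-form dual to $P\omega-\beta$ has exterior derivative $K\,\xi\cdot(X\times Y)$, which vanishes on shell. Its period on the bifurcation circle is a nonzero multiple of $S$, by the first equality in \eqref{wald}.

When $h_{uu}=0$, the metric and its inverse are bounded in the coframe $(du,dr,r\,d\phi)$, and each derivative gains a factor $1/r$. So $P\omega-\beta=O(r^{-3})$, and the period at infinity vanishes. Hence $S=0$, in agreement with \eqref{cardy}.

\section{Conclusions}

We have shown that the rotating black flowers exhaust the stationary black holes of nonzero mass in the flat-space limit of NMG, under the fall-off conditions for which the BMS$_3$ charges are known. In this class the problem raised in \cite{AKT} has a negative answer: there is no black hole with nonzero Bach tensor in its exterior. There is also no smooth horizonless solution, no ergoregion and no configuration with several horizons.

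The match between the Wald entropy and the Cardy-like formula, found in \cite{FH} for one family, is thus a property of the theory. Its frame-independent form is \eqref{general}.

Some questions remain. Our argument is a bulk derivation and does not count the states of the CCFT. Solutions of zero mass have not been classified. Outside the standard fall-off, we have excluded black holes with slowly decaying twist only when $\xi$ generates the horizon and $3|DN|^2+5v\ge0$. It would be interesting to know whether the solutions in (c) can be continued to a regular horizon when these conditions are dropped.

\begin{thebibliography}{99}
\bibitem{Bagchi} A.~Bagchi, Phys.\ Rev.\ Lett.\ {\bf 105}, 171601 (2010); A.~Bagchi and R.~Fareghbal, JHEP {\bf 1210}, 092 (2012) [arXiv:1203.5795].
\bibitem{FSC} A.~Bagchi, S.~Detournay, R.~Fareghbal and J.~Simon, Phys.\ Rev.\ Lett.\ {\bf 110}, 141302 (2013) [arXiv:1208.4372]; G.~Barnich, JHEP {\bf 1210}, 095 (2012) [arXiv:1208.4371].
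\bibitem{Ida} D.~Ida, Phys.\ Rev.\ Lett.\ {\bf 85}, 3758 (2000) [gr-qc/0005129].
\bibitem{OTT} J.~Oliva, D.~Tempo and R.~Troncoso, JHEP {\bf 0907}, 011 (2009) [arXiv:0905.1545].
\bibitem{Deser} S.~Deser, Phys.\ Rev.\ Lett.\ {\bf 103}, 101302 (2009) [arXiv:0904.4473].
\bibitem{BHT} E.~A.~Bergshoeff, O.~Hohm and P.~K.~Townsend, Phys.\ Rev.\ Lett.\ {\bf 102}, 201301 (2009) [arXiv:0901.1766].
\bibitem{FH} R.~Fareghbal and S.~M.~Hosseini, ``Holography of 3D asymptotically flat black holes,'' Phys.\ Rev.\ D {\bf 91}, 084025 (2015) [arXiv:1412.2569].
\bibitem{Wald} R.~M.~Wald, Phys.\ Rev.\ D {\bf 48}, 3427 (1993) [gr-qc/9307038].
\bibitem{BTTT} G.~Barnich, C.~Troessaert, D.~Tempo and R.~Troncoso, ``Asymptotically locally flat spacetimes and dynamical black flowers in three dimensions,'' Phys.\ Rev.\ D {\bf 93}, 084001 (2016) [arXiv:1512.05410]. Their Newton constant is $1/(2\kappa)$ in our notation.
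\bibitem{AKT} G.~Alka\c{c}, E.~Kilicarslan and B.~Tekin, ``Asymptotically flat black holes in 2+1 dimensions,'' arXiv:1601.06696.
\bibitem{LPPS} H.~L\"u, A.~Perkins, C.~N.~Pope and K.~S.~Stelle, Phys.\ Rev.\ Lett.\ {\bf 114}, 171601 (2015).
\bibitem{AHJ} E.~Ay\'on-Beato, M.~Hassaine and M.~M.~Ju\'arez-Aubry, Phys.\ Rev.\ D {\bf 90}, 044026 (2014) [arXiv:1406.1588].
\bibitem{Israel} W.~Israel, Phys.\ Rev.\ {\bf 164}, 1776 (1967); D.~Sudarsky and R.~M.~Wald, Phys.\ Rev.\ D {\bf 46}, 1453 (1992).
\bibitem{Tekin} B.~Tekin, Phys.\ Rev.\ D {\bf 92}, 024008 (2015).
\bibitem{Gurses} M.~G\"urses, Class.\ Quant.\ Grav.\ {\bf 27}, 205018 (2010) [arXiv:1001.1039].
\bibitem{Kato} T.~Kato, Commun.\ Pure Appl.\ Math.\ {\bf 12}, 403 (1959).
\bibitem{Mazzeo} R.~Mazzeo, Amer.\ J.\ Math.\ {\bf 113}, 25 (1991).
\bibitem{Aronszajn} N.~Aronszajn, J.\ Math.\ Pures Appl.\ {\bf 36}, 235 (1957).
\bibitem{Hartman} P.~Hartman, {\it Ordinary Differential Equations} (Wiley, 1964), Chs.~IX and X.
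\bibitem{Witten} E.~Witten, Commun.\ Math.\ Phys.\ {\bf 114}, 1 (1988).
\end{thebibliography}
\end{document}
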